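\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}\newcommand{\Ss}{\mathbb S}
\newcommand{\g}{\mathfrak g}\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}\newcommand{\gl}{\mathfrak l}
\newcommand{\gu}{\mathfrak u}\newcommand{\bu}{\overline{\mathfrak u}}
\newcommand{\X}{\mathcal X}\newcommand{\cO}{\mathcal O}
\newcommand{\hf}{{\textstyle\frac12}}
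\newcommand{\im}{\mathrm i}\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\id}{id}

\title{Differential invariants on higher symplectic spinors\\ in flat and curved contact projective geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the $\Mp(2n+2,\R)$-equivariant differential operators of all orders between bundles of higher symplectic spinors on the flat model of contact projective geometry. We prove that every one of them has a curved analogue on every contact projective manifold with a metaplectic structure. We also prove the factorization of the contact powers of the symplectic Dirac operator conjectured by Křižka and Somberg, and give a product formula in even order for an arbitrary inducing module.
\end{abstract}

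\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Symplectic spinors, which take values in the Segal--Shale--Weil representation, go back to B.\,Kostant \cite{Ko74}. They were brought into contact projective geometry by L.\,Kadlčáková \cite{Kad}, who found a Dirac operator there. An invariant operator on symplectic spinors need not take values in symplectic spinors again. The natural class of inducing modules is that of the \emph{higher symplectic spinor modules}, the simple summands of tensor products of the Segal--Shale--Weil representation with finite-dimensional ones.

We know of two classification results. S.\,Krýsl \cite{Kr} treated all higher symplectic spinors and curved geometries, but only operators of first order. L.\,Křižka and P.\,Somberg \cite{KS} treated all orders, but only on the flat model and only for operators acting on the two basic spinor modules. They found twistor operators and a sequence $D_a$, $a\in\N$, of contact powers of the Dirac operator. From the cases $a\le4$ they conjectured a product formula for $D_a$, and they expected the twistor operators to belong to Bernstein--Gelfand--Gelfand sequences.

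Here the restrictions on the order, on the module and on the curvature are removed together. We determine all singular vectors in the generalized Verma modules induced from an arbitrary higher symplectic spinor module with an arbitrary twist (Theorem \ref{thm:class}). The main theorem of \cite{KS} is the case of two members of this $n$-parameter family. We then show that \emph{all} the resulting operators have curved analogues (Theorems \ref{thm:lift} and \ref{thm:edo}). This is in contrast with conformal geometry in dimension $2n\geq4$, where the longest operators have no semiholonomic lift \cite{ES} and $\Delta^k$ has no curved analogue for $k>n$ \cite{GH}. Finally, we prove the conjecture of \cite{KS} (Theorems \ref{thm:factor} and \ref{thm:edo}), extend its even-order half to all inducing modules (Theorem \ref{thm:even}), and obtain the expected resolutions (Corollary \ref{cor:bgg}).

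Several ideas come from earlier work. The classification is deduced from the conformal one \cite{BC,BES} by Soergel's equivalence of blocks \cite{So}. The kinship of half-integral modules for symplectic algebras with spinor modules for even orthogonal algebras is known \cite{Ma,FGRZ}, and it has been used for the Siegel parabolic to resolve the oscillator module \cite{Kap}. Semiholonomic modules and curved translation are due to Eastwood, Rice and Slovák \cite{ER,ES}. The new input which makes translation reach every operator is the recursion in Proposition \ref{prop:rec}. It is modelled on the ambient construction of \cite{GJMS}, and in the flat case it computes Sylvester's tridiagonal determinant. Compare the CR powers of the sub-Laplacian in \cite{Gr} and the use of such determinants in \cite{KO}. The proof of Theorem \ref{thm:even} is an algebraic form of the spectrum generating method \cite{BOO} in the Heisenberg picture, cf.\ \cite{FWZ}. It uses Premet's generators of the minimal $W$-algebra \cite{Pr}, and related products of commuting operators occur in symplectic branching \cite{Mo}.

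Section \ref{sec:general} collects the general tools, and Section \ref{sec:contact} fixes the geometry and the modules. In Section \ref{sec:singular} we classify the singular vectors, compute them and lift them. Section \ref{sec:operators} converts the results into differential operators, and the Appendix states the conformal classification. For non-basic spinors, the long operators of odd order are in general obtained by a finite translation procedure rather than by a closed formula. We do not claim that curved analogues are unique.

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and $n\in\N$ is arbitrary.

\section{Generalized Verma modules, semiholonomic lifts and blocks}\label{sec:general}

Let $\g=\bigoplus_i\g_i$ be a graded complex semisimple Lie algebra with grading element $h$. Put $\gl=\g_0$, $\gu=\bigoplus_{i>0}\g_i$, $\bu=\bigoplus_{i<0}\g_i$ and $\p=\gl\oplus\gu$. Let $\widehat U$ be the quotient of the tensor algebra of $\g$ by the relations
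\[
XY-YX=[X,Y]\qquad\text{for }X\in\p,\ Y\in\g .
\]
For a $\p$-module $\E$ of any dimension we have the generalized Verma module and its semiholonomic version,
\[
M(\E)=U(\g)\otimes_{U(\p)}\E\simeq U(\bu)\otimes\E,\qquad \widehat M(\E)=\widehat U\otimes_{U(\p)}\E ,
\]
and a natural surjection $\widehat M(\E)\to M(\E)$. The elements of $M(\E)^{\gu}$ are called singular vectors.

\begin{definition}
A $\g$-homomorphism $\varphi\colon M(\E')\to M(\E)$ \emph{lifts} if it is covered by a $\widehat U$-homomorphism $\widehat M(\E')\to\widehat M(\E)$. Equivalently, $\varphi|_{\E'}$ is the projection of a $\p$-homomorphism $\E'\to\widehat M(\E)$.
\end{definition}

Compositions of homomorphisms which lift clearly lift. The next lemma is from \cite{ES}. We include the proof because our modules are infinite-dimensional and our grading has depth two.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item[1)] Let $F$ be a finite-dimensional $\g$-module. Then $M(\E)\otimes F\simeq M(\E\otimes F)$, and if $\varphi$ lifts, so does $\varphi\otimes\id_F$.
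\item[2)] Let $h$ act semisimply on $\E$ and $\E'$ with real eigenvalues. Assume that no eigenvalue on $\E$ exceeds an eigenvalue on $\E'$ by more than $2$. Then every homomorphism $M(\E')\to M(\E)$ lifts.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The defining relators are primitive, so $\widehat U\to U(\g)$ is a morphism of Hopf algebras. The usual tensor identity $u\otimes(e\otimes x)\mapsto\sum(u_{(1)}\otimes e)\otimes u_{(2)}x$, whose inverse is given by the antipode, therefore holds compatibly for $\widehat M$ and $M$.

2) Let $U_k$ be the standard filtration of $U(\g)$. The hypothesis forces the image of $\E'$ into $M_2=U_2\cdot(1\otimes\E)$. Define $\tau\colon U_2\to\widehat U$ by
\[
\tau(1)=1,\qquad\tau(X)=X,\qquad\tau(XY)=\hf(XY+YX+[X,Y]).
\]
This map is well defined and commutes with $\operatorname{ad}\p$. It satisfies $\tau(uX)=\tau(u)X$ for $u\in U_1$ and $X\in\p$. By the Poincaré--Birkhoff--Witt theorem, $M_2$ is the quotient of $U_2\otimes\E$ by the span of the elements $uX\otimes e-u\otimes Xe$ with such $u$ and $X$. Hence $\tau$ induces a $\p$-equivariant section $M_2\to\widehat M(\E)$, which we compose with $\varphi|_{\E'}$.
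\end{proof}

Fix a Cartan subalgebra $\mathfrak h\subset\gl$ and a Borel subalgebra between $\mathfrak h$ and $\p$, with half-sum of positive roots $\rho$. For $\Lambda\in\mathfrak h^*$ let $Z(\Lambda)$ be the Verma module of highest weight $\Lambda-\rho$. Let $\Delta_\Lambda$ be the set of roots $\alpha$ with $\langle\Lambda,\alpha^\vee\rangle\in\Z$, and let $W_\Lambda$ be its Weyl group. The category $\cO$ is the direct sum of the blocks $\cO_\Lambda$, where the simple objects of $\cO_\Lambda$ have highest weights in $W_\Lambda\Lambda-\rho$. We use two known equivalences.

\begin{theorem}\label{thm:equiv}
\begin{enumerate}
\item[1)] {\rm(Jantzen; \cite[7.6, 7.8]{Hu}.)} Let $F$ be a simple finite-dimensional module with extremal weight $\Lambda_1-\Lambda$. Assume that $\langle\Lambda,\alpha^\vee\rangle$ and $\langle\Lambda_1,\alpha^\vee\rangle$ have the same sign ($+$, $0$ or $-$) for every $\alpha\in\Delta_\Lambda$. Then tensoring with $F$ and projecting to $\cO_{\Lambda_1}$ is an equivalence $\cO_\Lambda\to\cO_{\Lambda_1}$. It sends $Z(w\Lambda)$ to $Z(w\Lambda_1)$ for all $w\in W_\Lambda$.
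\item[2)] {\rm(Soergel \cite[Theorem 11]{So}.)} Let $\g'$ be a reductive Lie algebra with Cartan subalgebra $\mathfrak h$ and root system $\Delta_\Lambda$, with the induced positive roots. Denote its objects by primes. There is an equivalence $\cO_\Lambda\to\cO'_\Lambda$ which sends $Z(w\Lambda)$ to $Z'(w\Lambda)$ for all $w\in W_\Lambda$.
\end{enumerate}
\end{theorem}

\section{Contact projective structures and higher symplectic spinors}\label{sec:contact}

This section specializes the notation to the symplectic algebra and introduces the inducing modules.

\subsection{The geometry}

Let $G=\Mp(2n+2,\R)$, and let $P\subset G$ be the stabilizer of the ray through the first basis vector of $\R^{2n+2}$. The group $P$ is connected, its Levi subgroup is $L=\R_{>0}\times\Mp(2n,\R)$, and $G/P=S^{2n+1}$. The stabilizer of the corresponding point of $\mathbb{RP}^{2n+1}$ is the product of $P$ with the center of $G$.

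A Cartan geometry of type $(G,P)$ is a principal $P$-bundle $\mathcal G$ with a Cartan connection $\eta$. Every contact projective structure, with or without contact torsion, has a canonical Cartan connection \cite{Fox}. By a metaplectic structure we mean a lift of its Cartan bundle to the structure group $P$. Such a lift always exists locally. No normalization of $\eta$ will be needed.

\subsection{The Lie algebra}

From now on $\g=\mathfrak{sp}(2n+2,\C)$. We label rows and columns by $0,\dots,n,0',\dots,n'$ and use the matrices of \cite{KS}. For $1\le j,k\le n$ they are
\begin{gather*}
f_j=E_{j0}-E_{0'j'},\quad g_j=E_{0'j}+E_{j'0},\quad c=2E_{0'0},\quad d_j=E_{0j}-E_{j'0'},\quad h=E_{00}-E_{0'0'},\\
A_{jk}=E_{jk}-E_{k'j'},\qquad B_{jk}=E_{jk'}+E_{kj'},\qquad C_{jk}=E_{j'k}+E_{k'j}.
\end{gather*}
The $f_j,g_j$ span $\g_{-1}$, and $c$ spans $\g_{-2}$. The $A_{jk},B_{jk},C_{jk}$ span $\m\simeq\mathfrak{sp}(2n,\C)$, and $\gl=\C h\oplus\m$. The $d_j$ generate the $\m$-module $\g_1$, which generates $\gu$. Matrix multiplication gives
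\begin{equation}\label{eq:br}
[g_j,f_k]=\delta_{jk}c,\quad [d_j,f_k]=\delta_{jk}h-A_{kj},\quad [d_j,g_k]=-C_{jk},\quad [d_j,c]=-2g_j .
\end{equation}
We take $\mathfrak h$ diagonal, with positive roots $\ve_j\pm\ve_k$ $(0\le j<k\le n)$ and $2\ve_j$. The weight $s\ve_0+\sum_j\nu_j\ve_j$ is written $(s\,|\,\nu)$. Thus $\rho=(n+1\,|\,n,\dots,1)$.

\subsection{The inducing modules}

Put
\[
\mathcal N=\{\nu\in(\hf+\Z)^n;\ \nu_1>\dots>\nu_{n-1}>|\nu_n|\},
\]
with no inequality if $n=1$. For $\nu\in\mathcal N$ let $\V_\nu$ be the simple $\m$-module of highest weight $\nu-(n,\dots,1)$. These are the higher symplectic spinor modules. For $n\geq 2$ they are exactly the infinite-dimensional simple highest weight modules with bounded weight multiplicities \cite{BL}.

The oscillator module is $\Ss=\C[q_1,\dots,q_n]$. With $\partial_j=\partial/\partial q_j$, the action is
\begin{equation}\label{eq:osc}
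A_{jk}\mapsto-q_k\partial_j-\hf\delta_{jk},\qquad B_{jk}\mapsto\im\partial_j\partial_k,\qquad C_{jk}\mapsto\im q_jq_k .
\end{equation}
Its even and odd parts are the basic modules $\V_{\nu^+}$ and $\V_{\nu^-}$, where $\nu^\pm=(n-\frac12,\dots,\frac32,\pm\frac12)$.

For an $\m$-module $\V$ and $s\in\C$, let $\V[s]$ be the $\p$-module $\V$ on which $h$ acts by $s-n-1$ and $\gu$ acts trivially. We call $\Lambda=(s\,|\,\nu)$ \emph{admissible} if $\nu\in\mathcal N$, and then put
\[
\V(\Lambda)=\V_\nu[s],\qquad M(\Lambda)=M(\V(\Lambda)).
\]
The module $M(\Lambda)$ has highest weight $\Lambda-\rho$. The integral root system of $\nu$ in $\m$ is $D_n=\{\pm\ve_j\pm\ve_k;\,1\le j<k\le n\}$, and $\nu$ is regular and dominant for it.

\begin{lemma}\label{lem:tensor}
Let $\nu\in\mathcal N$ and let $F$ be a finite-dimensional $\m$-module. Then $\V_\nu\otimes F$ is a finite direct sum of modules $\V_\mu$ with $\mu\in\mathcal N$. The multiplicity of $\V_\mu$ is at most the dimension of the weight space $F_{\mu-\nu}$. It equals one if $F$ is simple with extremal weight $\mu-\nu$.
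\end{lemma}

\begin{proof}
By \cite{BHL,BL}, see also \cite[Theorem 1]{Kr}, each $\V_{\nu^+}\otimes F$ is such a direct sum, and each $\V_\nu$ is a summand of one of them. This gives the first claim. (For $n=1$ these facts are immediate, since the $\V_\mu$ are simple Verma modules in pairwise different blocks.) As $\V_\nu$ is simple, a highest weight vector of $\V_\nu\otimes F$ is determined by its component along the highest weight line of $\V_\nu$. This gives the bound. The last claim follows from Theorem \ref{thm:equiv}\,(1) for $\m$.
\end{proof}

\begin{lemma}\label{lem:pres}
For admissible $\Lambda$ we have $M(\Lambda)=Z(\Lambda)/\sum_{w}Z(w\Lambda)$, where $w$ runs through $W(D_n)\setminus\{1\}$. Consequently:
\begin{enumerate}
\item[1)] the equivalence of Theorem \ref{thm:equiv}\,(1) sends $M(w\Lambda)$ to $M(w\Lambda_1)$ whenever $w\in W_\Lambda$ and $w\Lambda$ is admissible;
\item[2)] the equivalence of Theorem \ref{thm:equiv}\,(2) sends $M(\Lambda)$ to the generalized Verma module $M'(\Lambda)$ of $\g'$ induced from a finite-dimensional simple module of the Levi subalgebra with root system $D_n$.
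\end{enumerate}
\end{lemma}

\begin{proof}
A finite-dimensional simple $\mathfrak{so}(2n)$-module is the quotient of its Verma module by the sum of all proper Verma submodules. By Theorem \ref{thm:equiv}\,(2) for $\m$, the same holds for $\V_\nu$. Exactness of induction gives the presentation of $M(\Lambda)$, and likewise that of $M'(\Lambda)$. An embedding of Verma modules is unique up to a scalar, so the equivalences preserve these presentations.
\end{proof}

\section{Singular vectors and their lifts}\label{sec:singular}

\subsection{The classification}

For admissible $\Lambda=(s\,|\,\nu)$ with $s\in\frac12\Z$ put
\[
\Lambda^\dagger=\big(-s\,\big|\,\nu_1,\dots,\nu_{n-1},(-1)^{2s}\nu_n\big).
\]

\begin{definition}\label{def:X}
For admissible $\Lambda=(s\,|\,\nu)$, the set $\X(\Lambda)$ consists of the following weights.
\begin{enumerate}
\item[(L)] The \emph{long} weight $\Lambda^\dagger$, if $s\in\N$, or if $s\in\frac12+\Z$ and $s\ge|\nu_n|$.
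\item[(S)] If $s\in\frac12+\Z$, the \emph{short} weights: all admissible weights of the form $\Lambda-m(\ve_0-\epsilon\ve_j)$ with $1\le j\le n$, $\epsilon=\pm1$ and $m=s-\epsilon\nu_j>0$.
\end{enumerate}
\end{definition}

A short weight arises by replacing $s$ with $\epsilon\nu_j$ and $\nu_j$ with $\epsilon s$. For $s=|\nu_n|$ the long weight is also short, and it is counted once.

\begin{theorem}\label{thm:class}
For every admissible $\Lambda=(s\,|\,\nu)$ there is an isomorphism of $\gl$-modules
\[
M(\Lambda)^{\gu}\simeq\V(\Lambda)\oplus\bigoplus_{\Gamma\in\X(\Lambda)}\V(\Gamma).
\]
Thus $\Hom_\g(M(\Gamma),M(\Lambda))$ has dimension one for $\Gamma\in\{\Lambda\}\cup\X(\Lambda)$ and vanishes for all other admissible $\Gamma$. For a short weight $\Gamma$, the singular vectors form the only copy of $\V(\Gamma)$ in $M(\Lambda)$. This copy lies in $S^m(\g_{-1})\otimes\V_\nu$, embedded by symmetrization.
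\end{theorem}

\begin{proof}
By Lemma \ref{lem:tensor}, the $\gl$-module $M(\Lambda)$ is a direct sum of modules $\V(\Gamma)$ with $\Gamma$ admissible. Hence so is $M(\Lambda)^\gu$, and the multiplicity of $\V(\Gamma)$ in it is $\dim\Hom_\g(M(\Gamma),M(\Lambda))$. This dimension is $1$ for $\Gamma=\Lambda$ and is $0$ unless $\Gamma\in W_\Lambda\Lambda$. For $\Gamma\in W_\Lambda\Lambda$ it equals $\dim\Hom_{\g'}(M'(\Gamma),M'(\Lambda))$ by Lemma \ref{lem:pres}. There are three cases.

If $s\notin\frac12\Z$, then $\Delta_\Lambda=D_n$, and $\Lambda$ is the only admissible weight in its orbit.

If $s\in\Z$, then $\Delta_\Lambda=\{\pm2\ve_0\}\cup D_n$ and $\g'=\mathfrak{sl}(2)\oplus\mathfrak{so}(2n)$. The admissible weights in the orbit are $(\pm s\,|\,\nu)$. The modules $M'(\pm s\,|\,\nu)$ are the Verma modules of $\mathfrak{sl}(2)$ with highest weights $\pm s-1$, tensored with one and the same simple $\mathfrak{so}(2n)$-module. So a further homomorphism into $M'(\Lambda)$ exists precisely for $s>0$, and it is unique up to a scalar.

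If $s\in\frac12+\Z$, then $\Delta_\Lambda=D_{n+1}$ and $\g'=\mathfrak{so}(2n+2)$, so Theorem \ref{thm:conf} applies. We compare it with Definition \ref{def:X}. In a regular orbit, the reflection in $\ve_0-\epsilon\ve_j$ preserves admissibility exactly when $|s|$ and $|\nu_j|$ are neighbours among the absolute values of the coordinates and, if $j<n$, also $\epsilon s>0$. The condition $m>0$ says that it lowers the first coordinate. These are the pairs (a) of Theorem \ref{thm:conf}. The condition $s\geq|\nu_n|$ selects the weights $\Lambda^0,\dots,\Lambda^{n-1}$, which gives the pairs (b). In a singular orbit, (L) is the pair (c), and (S) gives nothing else.

Finally, let $\Gamma$ be short. The component of degree $-m$ of $U(\bu)$ is $\bigoplus_k c^kS^{m-2k}(\g_{-1})$. The $\m$-weight $\epsilon m\ve_j$ occurs in it exactly once, namely for $k=0$. The last assertion now follows from Lemma \ref{lem:tensor}.
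\end{proof}

\begin{corollary}\label{cor:bgg}
The module $M(\Lambda)$ is simple if and only if $\X(\Lambda)=\emptyset$. Moreover, let $b$ and $\Lambda^k$ be as in the Appendix, and let $L(b)$ be the simple $\g$-module of highest weight $b-\rho$. Then there is an exact sequence
\[
0\to M(\Lambda^{0\dagger})\to\dots\to M(\Lambda^{n-1\,\dagger})\to M(\Lambda^n)\oplus M(\Lambda^{n\dagger})\to M(\Lambda^{n-1})\to\dots\to M(\Lambda^0)\to L(b)\to0 .
\]
\end{corollary}

\begin{proof}
Every nonzero submodule contains a singular vector, and a singular vector outside $1\otimes\V(\Lambda)$ generates a proper submodule. The sequence corresponds under Lemma \ref{lem:pres}\,(2) to Lepowsky's resolution \cite{Le} of a finite-dimensional $\mathfrak{so}(2n+2)$-module.
\end{proof}

For $\nu=\nu^\pm$ and $s=\lambda+n+1$, Theorem \ref{thm:class} is the classification of \cite{KS}. The long weights give their vectors $T^n_{2s}M_0$. The short weight with $j=\epsilon=1$ and $s\geq n+\frac12$ gives their twistor vectors, which therefore start the resolution with $b=(s\,|\,\nu^\pm)$. For $n=1$ the short weight with $\epsilon=-1$ accounts for their additional family.

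Other modules behave differently. For the Rarita--Schwinger modules $\nu=\nu^\pm+\ve_1$ with $n\ge3$, new short weights appear at $s=\pm(n-\frac12)$. If $|\nu_n|>\frac12$, there is no long weight of odd order $2s<2|\nu_n|$.

\subsection{Explicit formulas}

Fix $a\in\N$ and put $\gamma_k=\frac{\im}{4}k(a-k)$. Define linear maps $\xi_k\colon\Ss\to\widehat M(\Ss[\frac a2])$ by $\xi_k=0$ for $k<0$, $\xi_0(v)=1\otimes v$, and
\begin{equation}\label{eq:rec}
\xi_{k+1}(v)=\sum_{j=1}^n\big(f_j\,\xi_k(\im q_jv)+g_j\,\xi_k(\partial_jv)\big)-\gamma_k\,c\,\xi_{k-1}(v)\qquad(k\geq0).
\end{equation}

\begin{proposition}\label{prop:rec}
For all $k\in\N_0$ and $1\le l\le n$ we have
\begin{equation}\label{eq:dxi}
d_l\,\xi_k(v)=2\gamma_k\,\xi_{k-1}(q_lv).
\end{equation}
In particular, $\xi_a$ is a $\p$-homomorphism $\Ss[-\frac a2]\to\widehat M(\Ss[\frac a2])$. The same holds with $\Ss$ replaced by any module over the Weyl algebra generated by the $q_j$ and $\partial_j$.
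\end{proposition}

\begin{proof}
We only commute elements of $\p$ with elements of $\g$, which is allowed in $\widehat U$. By \eqref{eq:osc}, the tensor $\sum_j(f_j\otimes\im q_j+g_j\otimes\partial_j)$ is $\m$-invariant. Hence each $\xi_k$ is $\m$-equivariant. Also, $h$ acts on its image by $\frac a2-n-1-k$.

Formula \eqref{eq:dxi} is clear for $k=0$. Assume it up to $k$, and apply $d_l$ to \eqref{eq:rec}. There are three contributions. By \eqref{eq:br} and \eqref{eq:osc}, the commutators with $f_j$ and $g_j$ give
\[
\im\,\xi_k\Big(\big(\tfrac a2-n-k-\hf\big)q_lv+q_l\sum_j(\partial_jq_j-q_j\partial_j)v\Big)=\tfrac\im2(a-2k-1)\,\xi_k(q_lv).
\]
Next, use $q_l\partial_j=\partial_jq_l-\delta_{jl}$ and \eqref{eq:rec} for $\xi_k(q_lv)$. The terms in which $d_l$ has passed $f_j$ or $g_j$ then give
\[
2\gamma_k\sum_j\big(f_j\xi_{k-1}(\im q_lq_jv)+g_j\xi_{k-1}(q_l\partial_jv)\big)
=2\gamma_k\big(\xi_k(q_lv)+\gamma_{k-1}c\,\xi_{k-2}(q_lv)-g_l\xi_{k-1}(v)\big).
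\]
The last term of \eqref{eq:rec} gives
\[
-\gamma_k\,d_l\,c\,\xi_{k-1}(v)=2\gamma_k\,g_l\xi_{k-1}(v)-2\gamma_k\gamma_{k-1}\,c\,\xi_{k-2}(q_lv).
\]
The sum of the three is $\big(2\gamma_k+\frac\im2(a-2k-1)\big)\xi_k(q_lv)=2\gamma_{k+1}\xi_k(q_lv)$. This proves \eqref{eq:dxi}.

Since $\gamma_a=0$, the $\gl$-submodule $\xi_a(\Ss)$ is annihilated by all $d_l$. It is therefore annihilated by $\g_1$ and by $\gu$.
\end{proof}

Define a $U(\bu)$-linear operator on $U(\bu)\otimes\Ss$ by
\[
\mathcal P(u\otimes v)=\sum_j\big(uf_j\otimes\im q_jv+ug_j\otimes\partial_jv\big).
\]
It commutes with $c$. For $k\in\N_0$ define polynomials
\begin{equation}\label{eq:pa}
p_{2k+1}(x,y)=x\prod_{j=1}^k\big(x^2-\im j^2y\big),\qquad
p_{2k+2}(x,y)=\prod_{j=0}^k\Big(x^2-\im\frac{(2j+1)^2}{4}\,y\Big).
\end{equation}

\begin{theorem}\label{thm:factor}
Let $a\in\N$ and $\Lambda=(\frac a2\,|\,\nu^\pm)$. Up to a scalar, the homomorphism $M(\Lambda^\dagger)\to M(\Lambda)$ is $p_a(\mathcal P,c)$. It lifts, and $\xi_a$ is a lift.
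\end{theorem}

\begin{proof}
By \eqref{eq:rec}, the projection of $\xi_k(v)$ to $M(\Ss[\frac a2])$ is $r_k(\mathcal P,c)(1\otimes v)$, where
\[
r_{-1}=0,\qquad r_0=1,\qquad r_{k+1}=xr_k-\gamma_ky\,r_{k-1}.
\]
Let $t^2=\frac\im4y$. Then $r_a$ is the characteristic polynomial of any tridiagonal $a\times a$ matrix with zero diagonal whose $k$-th pair of off-diagonal entries has product $t^2k(a-k)$. One such matrix is $t(e_++e_-)$, where $e_\pm$ are the standard nilpotent generators of $\mathfrak{sl}(2)$ acting on its simple module of dimension $a$. As $e_++e_-$ is conjugate to $[e_+,e_-]$, we get
\[
r_a=\prod_{j=0}^{a-1}\big(x-(a-1-2j)t\big)=p_a(x,y).
\]
In a Poincaré--Birkhoff--Witt basis, the coefficient of $f_1^a$ in $p_a(\mathcal P,c)(1\otimes v)$ is $(\im q_1)^av$. So the homomorphism is nonzero on both $\V_{\nu^+}$ and $\V_{\nu^-}$. It changes parity exactly when $a$ is odd. Proposition \ref{prop:rec} and the uniqueness in Theorem \ref{thm:class} complete the proof.
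\end{proof}

In even order there is a product formula for every inducing module. Define a symplectic form $\omega$ on $\g_{-1}$ by $[Y,Y']=\omega(Y,Y')c$. Let $Y\circ Y'\in\m$ be the element acting on $\g_{-1}$ by $\omega(Y',\cdot)Y+\omega(Y,\cdot)Y'$. Thus
\[
A_{jk}=f_j\circ g_k,\qquad B_{jk}=-f_j\circ f_k,\qquad C_{jk}=g_j\circ g_k.
\]
In the Ore localization $U(\g)[c^{-1}]$ the elements
\[
\widetilde{Y\circ Y'}=Y\circ Y'-\hf c^{-1}(YY'+Y'Y)
\]
commute with $\bu$ and $h$. They depend $\m$-equivariantly on $Y\circ Y'$, so they define an algebra homomorphism $u\mapsto\tilde u$ from $U(\m)$ to $U(\g)[c^{-1}]$. We view the center of $U(\m)$ as the algebra of Weyl-invariant polynomials in the infinitesimal character $\ell=(\ell_1,\dots,\ell_n)$. Let $\zeta_r$ be the central element $\prod_{j=1}^n(\ell_j^2-r^2)$.

\begin{theorem}\label{thm:even}
Let $\V$ be any $\m$-module and let $s\in\N$. The operator
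\[
\varphi_s=c^s\,\tilde\zeta_{1/2}\,\tilde\zeta_{3/2}\cdots\tilde\zeta_{s-1/2}
\]
on $U(\bu)[c^{-1}]\otimes\V$ preserves $U(\bu)\otimes\V$ and defines a $\g$-homomorphism $M(\V[-s])\to M(\V[s])$. It is nonzero for $\V=\V_\nu$, so it gives the long singular vectors of order $2s$ for all $\nu\in\mathcal N$.
\end{theorem}

\begin{proof}
For $t\in\C$ put $N_t=M(\V[t])[c^{-1}]$. The underlying space $U(\bu)[c^{-1}]\otimes\V$ and the actions of $\bu$ and $\m$ do not depend on $t$. The operator $\varphi_s$ commutes with $\bu$ and $\m$ and has degree $-2s$. Hence $\varphi_s\colon N_{-s}\to N_s$ intertwines $\bu\oplus\gl$.

For $Y\in\g_{-1}$ define $d_Y\in\g_1$ by $[d_Y,c]=2Y$. By \eqref{eq:br} and $\m$-equivariance, $[d_Y,Y']=Y\circ Y'-\omega(Y,Y')h$. Choose bases of $\g_{-1}$ with $\omega(Y^\alpha,Y_\beta)=\delta_{\alpha\beta}$, and put
\[
\theta_Y=c^{-1}\Big(\sum_\alpha Y^\alpha\,\widetilde{Y\circ Y_\alpha}-Y(h+\hf)\Big).
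\]
Then
\[
[\theta_Y,Y']=\widetilde{Y\circ Y'}-\omega(Y,Y')(h+\hf)+c^{-1}YY'=[d_Y,Y'].
\]
So $\Theta_Y=c(d_Y-\theta_Y)$ commutes with $\g_{-1}$, and hence with $\bu$. As $\varphi_s$ intertwines $\theta_Y$, it will intertwine $\g$ once it intertwines all $\Theta_Y$.

Let $R_Y(u\otimes v)=uY\otimes v$. This operator commutes with $\bu$, and $[\tilde X,R_Y]=R_{[X,Y]}$ for $X\in\m$. An operator commuting with $\bu$ is determined by its values on $1\otimes\V$. Evaluating there, we find that on $N_t$
\[
\Theta_Y=(t-n-\hf)R_Y-\sum_\alpha\widetilde{Y\circ Y_\alpha}\,R_{Y^\alpha}.
\]
Let $X_\kappa,X^\kappa$ be dual bases of $\m$ for the form $\frac12\tr(XX')$ on $\g_{-1}$, and let $\Omega=\sum_\kappa X_\kappa X^\kappa$. Then $\Omega$ equals $\sum_j\ell_j^2$ up to an additive constant, and it acts on $\g_{-1}$ by $2n+1$. Therefore
\[
\hf[\tilde\Omega,R_Y]=\sum_\kappa\tilde X_\kappa R_{[X^\kappa,Y]}-(n+\hf)R_Y .
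\]
The identity $\frac12\tr(X(Y\circ Y'))=\omega(Y',[X,Y])$ gives $\sum_\kappa X_\kappa\otimes[X^\kappa,Y]=-\sum_\alpha (Y\circ Y_\alpha)\otimes Y^\alpha$. We conclude that
\begin{equation}\label{eq:Theta}
\Theta_Y=tR_Y+\hf[\tilde\Omega,R_Y]\qquad\text{on }N_t .
\end{equation}

We now use a form of Kostant's argument \cite{Ko75}. Suppose that central elements $z_\iota,z'_\iota$ of $U(\m)$ satisfy $\sum_\iota z_\iota(\ell\pm\ve_j)z'_\iota(\ell)=0$ for all $\ell$ and $j$. We claim that $\sum_\iota\tilde z_\iota R_Y\tilde z'_\iota=0$. Indeed, let $\Delta$ be the coproduct. The image of $\sum_\iota\Delta(z_\iota)(1\otimes z'_\iota)$ in $\operatorname{End}(\g_{-1})\otimes U(\m)$ annihilates $\g_{-1}\otimes F$ for every simple finite-dimensional $F$. Such modules separate the elements of $U(\m)$, so this image is zero. The claim follows because $Y\otimes x\mapsto R_Yx$ is equivariant for the action of the $\tilde X$.

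Put $\zeta=\zeta_{1/2}\cdots\zeta_{s-1/2}$. By \eqref{eq:Theta} and the claim, it remains to check that
\[
(\delta+s)\,\zeta(\ell)=(\delta-s)\,\zeta(\ell'),\qquad\text{where }\ell'=\ell\pm\ve_j,\quad\delta=\hf\big(|\ell'|^2-|\ell|^2\big).
\]
By Weyl invariance we may take $\ell'=\ell+\ve_j$, so that $\delta=\ell_j+\frac12$. The factor of $\zeta$ involving $\ell_j$ is $(\ell_j-s+\frac12)(\ell_j-s+\frac32)\cdots(\ell_j+s-\frac12)$, and the identity follows. Thus $\varphi_s\colon N_{-s}\to N_s$ is a $\g$-homomorphism.

The vector $\varphi_s(1\otimes v)$ is annihilated by $\g_2$ and has $h$-eigenvalue $-s-n-1<0$. Its class in $N_s/M(\V[s])$ is also annihilated by a power of $c$. This class is thus a highest weight vector of negative weight in a finite-dimensional module over $\g_{-2}\oplus\C h\oplus\g_2\simeq\mathfrak{sl}(2)$, so it is zero. Hence $\varphi_s$ preserves $U(\bu)\otimes\V$.

Finally, let $\V=\V_\nu$ with highest weight vector $v_\nu$. The $\tilde X$ act on the quotient of $N_s$ by $(c-1)N_s+\sum_jf_jN_s$, and the class of $1\otimes v_\nu$ in it is nonzero. We have
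\[
\tilde A_{jk}=A_{jk}-c^{-1}f_jg_k-\hf\delta_{jk},\qquad\tilde B_{jk}=B_{jk}+c^{-1}f_jf_k .
\]
So this class is a highest weight vector with infinitesimal character $\nu-(\frac12,\dots,\frac12)\in\Z^n$. The polynomial $\zeta$ has no zero in $\Z^n$, and hence $\varphi_s\neq0$.
\end{proof}

\subsection{Semiholonomic lifts}

Let $\Lambda$ be admissible with $s\in\frac12\Z$. Suppose that $t\in\frac12+\N_0$ is not the absolute value of any coordinate of $\Lambda$. For $\Gamma\in W_\Lambda\Lambda$, form $\Gamma^\flat$ by moving each coordinate which lies in $\frac12+\Z$ and has absolute value greater than $t$ one unit towards zero.

\begin{lemma}\label{lem:flat}
Let $\Gamma\in\X(\Lambda)$. If the homomorphisms $M(\Gamma^\flat)\to M(\Lambda^\flat)$ lift, then so do the homomorphisms $M(\Gamma)\to M(\Lambda)$.
\end{lemma}

\begin{proof}
On $(\frac12+\Z)\setminus\{\pm t\}$ the operation $\flat$ is odd and strictly increasing. Hence it preserves admissibility and the signs of the pairings with integral coroots, and it commutes with $W_\Lambda$. The coordinates of $\Lambda-\Lambda^\flat$ lie in $\{0,\pm1\}$. So the simple module $F$ with this extremal weight is a summand of an exterior power of $\C^{2n+2}$, and the eigenvalues of $h$ on $F$ lie in $\{0,\pm1\}$.

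By Theorem \ref{thm:equiv}\,(1) and Lemma \ref{lem:pres}, every homomorphism $M(\Gamma)\to M(\Lambda)$ is a composition
\[
M(\Gamma)\longrightarrow M(\V(\Gamma^\flat)\otimes F)\xrightarrow{\ \psi\otimes\id\ }M(\V(\Lambda^\flat)\otimes F)\longrightarrow M(\Lambda)
\]
for some $\psi\colon M(\Gamma^\flat)\to M(\Lambda^\flat)$. The middle map lifts by Lemma \ref{lem:lift}\,(1). The operation $\flat$ changes the first coordinate by at most $1$, so the outer maps lift by Lemma \ref{lem:lift}\,(2).
\end{proof}

\begin{theorem}\label{thm:lift}
For all admissible $\Lambda$ and $\Gamma$, every homomorphism $M(\Gamma)\to M(\Lambda)$ lifts.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:class} we may assume $\Gamma\in\X(\Lambda)$, and it suffices to find one nonzero homomorphism which lifts. Apply Lemma \ref{lem:flat} repeatedly. This reduces us to the case in which the coordinates of $\Lambda=(s\,|\,\nu)$ lying in $\frac12+\Z$ have the set of absolute values $\{\frac12,\frac32,\dots,r-\frac12\}$. Here $r\in\{n,n+1\}$ is the number of distinct such absolute values, which the reduction does not change.

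If $r=n$, then $\nu=\nu^\pm$, $\Gamma=\Lambda^\dagger$ and $2s\in\N$, so Theorem \ref{thm:factor} applies. This proves the theorem for all $s\in\Z$ and for all singular orbits.

Let $r=n+1$. In the notation of the Appendix, $\Lambda$ lies in the regular orbit of $b=(n+\frac12,\dots,\frac32,\pm\frac12)$. For the short weights we have $m\le2$, so Lemma \ref{lem:lift}\,(2) applies. The long weight of $\Lambda^0=(n+\frac12\,|\,\nu^\pm)$ is covered by Theorem \ref{thm:factor}.

It remains to treat $\Lambda=\Lambda^k$ and $\Gamma=\Lambda^{k\dagger}$ for $1\le k\le n-1$. Here $\nu_k=s+1$, so $\Sigma=\Lambda-\ve_k$ is admissible and singular, with $\Sigma_0=\Sigma_k=s$. By the case already settled, a nonzero $\psi\colon M(\Sigma^\dagger)\to M(\Sigma)$ lifts. It is injective, because $M(\Sigma^\dagger)$ is simple by Corollary \ref{cor:bgg}.

Let $F=\C^{2n+2}$. By Lemma \ref{lem:tensor}, $M(\Sigma)\otimes F$ has a filtration whose subquotients are the $M(\Sigma\pm\ve_j)$ with $0\le j\le n$ and $\Sigma\pm\ve_j$ admissible, each occurring once. The module $M(\Sigma+\ve_0)$ is a submodule, and $M(\Sigma-\ve_0)$ is a quotient. Up to a common constant, the Casimir element of $\g$ acts on these subquotients by $\pm2\Sigma_j$. The same description holds for $\Sigma^\dagger$.

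Let $N\subset M(\Sigma)\otimes F$ and $N^\dagger\subset M(\Sigma^\dagger)\otimes F$ be the generalized eigenspaces for the value $2s$. They are direct summands. For $N$ the contributing weights are $\Sigma+\ve_0$ and $\Sigma+\ve_k$. For $N^\dagger$ they are $\Sigma^\dagger+\ve_k$ and $\Sigma^\dagger-\ve_0$. We obtain exact sequences
\[
0\to M(\Lambda^{k-1})\to N\to M(\Lambda^k)\to0,\qquad
0\to M(\Lambda^{k\dagger})\to N^\dagger\to M(\Lambda^{k-1\,\dagger})\to0 .
\]
Consider the composition
\[
M(\Lambda^{k\dagger})\longrightarrow M(\Sigma^\dagger)\otimes F\xrightarrow{\ \psi\otimes\id\ }M(\Sigma)\otimes F\longrightarrow N\longrightarrow M(\Lambda^k).
\]
It lifts by the two parts of Lemma \ref{lem:lift}. The first two maps are injective, and their composition has image in $N$. If the whole composition vanished, $M(\Lambda^{k\dagger})$ would therefore embed into $M(\Lambda^{k-1})$. This contradicts Theorem \ref{thm:class}, since $\X(\Lambda^{k-1})=\{\Lambda^k,\Lambda^{k-1\,\dagger}\}$ for $k\le n-1$.
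\end{proof}

\section{Invariant differential operators on contact projective manifolds}\label{sec:operators}

We now pass from modules to bundles. The formulas \eqref{eq:osc} also define the Segal--Shale--Weil representation on the Schwartz space $\mathcal S(\R^n)$. A Cayley transform identifies its Harish-Chandra module with $\Ss$. This transform is an inner automorphism of $\m$, so it extends to $\g$ and preserves the grading. Through it, every $\V(\Lambda)$ becomes an irreducible Harish-Chandra module of $L$.

Let $\W(\Lambda)$ be the Casselman--Wallach globalization of the contragredient of $\V(\Lambda)$, regarded as a representation of $P$. We use the Casselman--Wallach theorem in the following form \cite{BK}: every homomorphism of Harish-Chandra modules extends uniquely to a continuous homomorphism of the globalizations, and globalization commutes with tensoring by finite-dimensional representations.

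The higher symplectic spinor fields of type $\Lambda$ on a Cartan geometry $(\mathcal G,\eta)$ are the elements of $\mathcal C^\infty(\mathcal G,\W(\Lambda))^P$. Differential operators are understood to have finite order and continuous linear coefficients. The complex conjugate family of bundles is covered by conjugating all statements.

An element $X\in\g$ acts on functions on $\mathcal G$ as the vector field $\eta^{-1}(X)$, extended complex linearly. We have $[\eta^{-1}(X),\eta^{-1}(Y)]=\eta^{-1}([X,Y])$ whenever $X\in\p$, so this is an action of $\widehat U$. A field $\sigma$ of type $\Lambda$ therefore defines a $\widehat U$-homomorphism
\begin{equation}\label{eq:Phi}
\Phi_\sigma\colon\widehat M(\V(\Lambda))\to\mathcal C^\infty(\mathcal G),\qquad u\otimes v\mapsto u\langle\sigma,v\rangle .
\end{equation}
On the flat model $\mathcal G=G$ it factors through $M(\Lambda)$.

For the basic spinors we pair $\mathcal S(\R^n)$ with itself by integration. On $\mathcal S(\R^n)$-valued functions on $\mathcal G$ we put
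\[
\mathcal D=\sum_{j=1}^n\big(\im q_j\,\eta^{-1}(f_j)-\partial_j\,\eta^{-1}(g_j)\big).
\]
On the flat model we identify the open cell with the Heisenberg group, using the coordinates $\exp(\sum_j(x_jf_j+y_jg_j)+zc)$. There $\eta^{-1}(c)=\partial_z$, and $\mathcal D$ becomes the contact Dirac operator of \cite{KS},
\[
D_1=\sum_{j=1}^n\Big(\im q_j\big(\partial_{x_j}+\hf y_j\partial_z\big)-\partial_j\big(\partial_{y_j}-\hf x_j\partial_z\big)\Big).
\]

\begin{theorem}\label{thm:edo}
Let $\Lambda$ and $\Gamma$ be admissible.
\begin{enumerate}
\item[1)] The space of $G$-equivariant differential operators $\mathcal C^\infty(G,\W(\Lambda))^P\to\mathcal C^\infty(G,\W(\Gamma))^P$ has dimension one if $\Gamma\in\{\Lambda\}\cup\X(\Lambda)$, and it is zero otherwise.
\item[2)] Each of these operators is the flat case of a natural differential operator
\[
\mathcal C^\infty(\mathcal G,\W(\Lambda))^P\to\mathcal C^\infty(\mathcal G,\W(\Gamma))^P
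\]
defined on all Cartan geometries of type $(G,P)$. In particular, it has a curved analogue on every contact projective manifold with a metaplectic structure.
\item[3)] Let $a\in\N$, $\Lambda=(\frac a2\,|\,\nu^\pm)$ and $\Gamma=\Lambda^\dagger$. Then the curved operator can be taken to be $\mathcal D^{(a)}$, where $\mathcal D^{(0)}=\id$, $\mathcal D^{(1)}=\mathcal D$ and
\[
\mathcal D^{(k+1)}=\mathcal D\,\mathcal D^{(k)}-\tfrac\im4k(a-k)\,\eta^{-1}(c)\,\mathcal D^{(k-1)} .
\]
On the open cell of the flat model, the contact powers $D_a$, normalized to have leading term $D_1^a$, are
\[
D_{2k+1}=D_1\prod_{j=1}^k\big(D_1^2-\im j^2\partial_z\big),\qquad
D_{2k+2}=\prod_{j=0}^k\Big(D_1^2-\im\frac{(2j+1)^2}{4}\,\partial_z\Big)\qquad(k\in\N_0),
\]
as conjectured in \cite{KS}.
\end{enumerate}
\end{theorem}

\begin{proof}
1) This is the duality of \cite[Section 4]{KS}, and we recall the argument for our modules. An equivariant operator of order at most $k$ is the same as a continuous $P$-homomorphism $J^k\to\W(\Gamma)$, where $J^k$ is the space of $k$-jets of fields at the origin. As an $L$-module, $J^k=U_k(\bu)^*\otimes\W(\Lambda)$. The formula $\Phi_\sigma(x)(e)$ defines a nondegenerate $\p$-invariant pairing of $J^k$ with $M_k=U_k(\bu)\otimes\V(\Lambda)$.

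By the Casselman--Wallach theorem, transposition identifies continuous $L$-homomorphisms $J^k\to\W(\Gamma)$ with $\gl$-homomorphisms $\V(\Gamma)\to M_k$. The former vanishes on $\gu J^k$ exactly when the latter takes values in singular vectors. Since $P$ is connected, Theorem \ref{thm:class} gives the claim.

2) Let $\varphi$ be the corresponding homomorphism. By Theorem \ref{thm:lift} it has a lift $\widehat\varphi\colon\V(\Gamma)\to\widehat M(\V(\Lambda))$. Let $T$ be the component of degree $\Gamma_0-\Lambda_0$ of the tensor algebra of the graded space $\bu$. It is a finite-dimensional $L$-module. Moving elements of $\p$ to the right shows that $T\otimes\V(\Lambda)$ maps onto the $h$-eigenspace containing the image of $\widehat\varphi$.

The $\gl$-module $T\otimes\V(\Lambda)$ is semisimple by Lemma \ref{lem:tensor}. Hence $\widehat\varphi$ factors through an $\gl$-homomorphism $\V(\Gamma)\to T\otimes\V(\Lambda)$. Its transpose extends to a continuous map $B\colon T^*\otimes\W(\Lambda)\to\W(\Gamma)$.

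For a field $\sigma$ let $\nabla\sigma\colon\mathcal G\to T^*\otimes\W(\Lambda)$ be given by $(\nabla\sigma)(u)=u\sigma$, and put $\widehat D\sigma=B\circ\nabla\sigma$. Then $\langle\widehat D\sigma,w\rangle=\Phi_\sigma(\widehat\varphi(w))$ for all $w\in\V(\Gamma)$. For $X\in\p$ we obtain
\[
\eta^{-1}(X)\langle\widehat D\sigma,w\rangle=\Phi_\sigma(X\widehat\varphi(w))=\langle\widehat D\sigma,Xw\rangle .
\]
The vectors $w$ separate the points of $\W(\Gamma)$, and $P$ is connected. So $\widehat D\sigma$ is $P$-equivariant. The formula for $\widehat D$ involves only $\eta$ and the fixed map $B$, so $\widehat D$ is natural. On the flat model $\Phi_\sigma(\widehat\varphi(w))=\Phi_\sigma(\varphi(w))$, and $\widehat D$ is the given operator.

3) Apply Proposition \ref{prop:rec} and \eqref{eq:Phi} with $\mathcal S(\R^n)$ in place of $\Ss$. The transposes of $q_j$ and $\partial_j$ are $q_j$ and $-\partial_j$. So \eqref{eq:rec} gives, by induction on $k$,
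\[
\Phi_\sigma(\xi_k(v))=\langle\mathcal D^{(k)}\sigma,v\rangle .
\]
As in 2), it follows that $\mathcal D^{(a)}$ maps fields of type $\Lambda$ to fields of type $\Lambda^\dagger$. On the Heisenberg group, $D_1$ and $\partial_z$ commute. There the recursion is the one solved in the proof of Theorem \ref{thm:factor}, so $\mathcal D^{(a)}=p_a(D_1,\partial_z)$. This operator has leading term $D_1^a$, and by 1) it equals $D_a$. The formulas are now \eqref{eq:pa}.
\end{proof}

On $\mathbb{RP}^{2n+1}$ one must also specify the character by which the center of $G$ acts on each fibre. An equivariant operator commutes with the center. Hence Theorem \ref{thm:edo} holds unchanged when the two characters agree, and there is no nonzero operator when they differ.

\appendix
\section{Homomorphisms of conformal Verma modules}

We state the known result used in Theorem \ref{thm:class}. Let $\g'=\mathfrak{so}(2n+2,\C)$. For $\Lambda\in(\frac12+\Z)\times\mathcal N$, let $M'(\Lambda)$ be the generalized Verma module of highest weight $\Lambda-(n,\dots,1,0)$ for the parabolic subalgebra with Levi factor $\mathfrak{so}(2)\oplus\mathfrak{so}(2n)$.

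The $W(D_{n+1})$-orbit of $\Lambda=(s\,|\,\nu)$ is singular if $|s|\in\{|\nu_1|,\dots,|\nu_n|\}$. Its only admissible elements are then $\Lambda$ and $\Lambda^\dagger$. Otherwise the orbit is regular. It then contains a unique $b\in(\frac12+\Z)^{n+1}$ with $b_0>\dots>b_{n-1}>|b_n|$, and its admissible elements are
\[
\Lambda^k=(b_k\,|\,b_0,\dots,b_{k-1},b_{k+1},\dots,b_n)\qquad\text{and}\qquad\Lambda^{k\dagger}=(\Lambda^k)^\dagger,\qquad0\le k\le n .
\]

\begin{theorem}[\cite{BC,BES}; see also \cite{ES}]\label{thm:conf}
Let $\Lambda\ne\Gamma$ be admissible weights in one orbit. Then $\Hom_{\g'}(M'(\Gamma),M'(\Lambda))$ has dimension at most one. It is nonzero exactly for the following pairs $(\Lambda,\Gamma)$:
\begin{enumerate}
\item[(a)] in a regular orbit, $(\Lambda^k,\Lambda^{k+1})$ and $(\Lambda^{k+1\,\dagger},\Lambda^{k\dagger})$ for $0\le k\le n-1$, together with $(\Lambda^{n-1},\Lambda^{n\dagger})$ and $(\Lambda^n,\Lambda^{n-1\,\dagger})$;
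\item[(b)] in a regular orbit, $(\Lambda^k,\Lambda^{k\dagger})$ for $0\le k\le n-1$;
\item[(c)] in a singular orbit, $(\Lambda,\Lambda^\dagger)$ with $s>0$.
\end{enumerate}
\end{theorem}

For $n=1$ we have $\g'=\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$, the $M'(\Lambda)$ are ordinary Verma modules, and the statement is elementary.

\end{document}
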